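# Discrete States of Two-Dimensional String Theory at Non-Zero Cosmological Constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the exact algebra of the positively dressed discrete states with $J\geq 1$ in the presence of bulk and boundary cosmological constants $\mu$ and $\lambda$. The open string ground ring is a two-sphere of squared radius $(\lambda^2-\mu)/4$. After a linear redefinition, the integer spin charges generate its area preserving diffeomorphisms, which settles a conjecture of Klebanov and Polyakov. We give all the structure constants, and show that the tree level equations of motion are equivalent, to all orders, to those of a cubic action on the sphere.

---

The discrete states of two-dimensional string theory are well understood as long as the Liouville field is free. Their charges generate the area preserving diffeomorphisms of a plane [1, 2], and their whole BRST cohomology ring is known [3, 4]. The picture is much less complete once the Liouville interaction is turned on. Klebanov and Polyakov [1] left the deformed structure constants undetermined. They conjectured that the integer spin charges form one of the algebras $\mathcal T(\nu)$ built from the enveloping algebra of $SU(2)$. The limiting member $\mathcal T(\infty)$ of this family is the algebra of area preserving diffeomorphisms of a sphere.

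We will solve this problem for the positively dressed states with $J\geq1$. Their Liouville factors are degenerate fields, which carry a second, hidden $SL(2)$. We will show that the resulting BRST cohomology is the algebra of polyvector fields on $SL(2,\mathbb C)$. On an open string boundary this group manifold is reduced to a sphere, and the conjecture holds with $\nu=\infty$, provided one takes into account some additional charges which we identify. We will also find that all the higher open string couplings can be removed from the equations of motion.

Let us first fix the conventions. We set $\alpha'=1$, so that $e^{imX+\epsilon\phi}$ has dimension $m^2-\epsilon(\epsilon+2)$. The special primary fields $\psi_{J,m}$ form $SU(2)$ multiplets of dimension $J^2$, and their dressed versions are $\Psi_{J,m}=\psi_{J,m}e^{(J-1)\phi}$. For integer $J$ we normalize them by
$$\Psi_{J,J}=\tfrac12(2J)!\,e^{iJX}e^{(J-1)\phi},\qquad \Psi_{J,-J}=\tfrac12(-1)^J(2J)!\,e^{-iJX}e^{(J-1)\phi},\tag{1}$$
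and require that $\Psi_{J,m}$ transform as the monomial $p_{J,m}=\frac12x^{J+m}y^{J-m}$. In the free theory the charges $Q_{J,m}=\oint\frac{dz}{2\pi i}\Psi_{J,m}$ obey [1]
$$[Q_{J_1,m_1},Q_{J_2,m_2}]=(J_2m_1-J_1m_2)\,Q_{J_1+J_2-1,\,m_1+m_2}.\tag{2}$$
This is the Poisson bracket of the $p_{J,m}$, with $\{x,y\}=1$. The three quadratic monomials
$$n_+=n_1+in_2=\tfrac12x^2,\qquad n_-=n_1-in_2=\tfrac12y^2,\qquad n_0=-in_3=\tfrac12xy\tag{3}$$
satisfy $\{n_a,n_b\}=\epsilon_{abc}n_c$ and parametrize the cone $n^2=0$. We write $\theta_a$ for the corresponding combinations of the $c\Psi_{1,m}$, where $b,c$ are the ghosts.

The matter field $\psi_{j,m}$ generates the irreducible Virasoro module $\mathcal M_j$ of central charge 1 and weight $j^2$. For $j=0,\frac12,1,\ldots$ the field $e^{j\phi}$ has a vanishing null vector, and generates the irreducible module $\mathcal L_j$ of central charge 25 and weight $-j(j+2)$. The Liouville interaction changes the operator products of these fields, but they still close among themselves [7].

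We will use the following theorem of McRae and Yang [9]. The $\mathcal M_j$ and the $\mathcal L_j$ form braided tensor categories, each equivalent to that of the finite-dimensional $SL(2)$ representations $[j]$, twisted by an abelian 3-cocycle on $\mathbb Z_2$. The two categories have opposite braidings. In other words, the fusing and braiding matrices are those of $SL(2)$, up to phases which cancel in $\mathcal M_j\otimes\mathcal L_{j'}$ when $j-j'$ is an integer.

This gives a dictionary [10]. Operator products on a sum of such modules correspond to covariant products on the space in which $\mathcal M_j\otimes\mathcal L_{j'}$ is replaced by $[j]\otimes[j']$. The operator product is associative when this product is associative, and local when it is also commutative. Applied to the polynomial functions on $SO(4,\mathbb C)$, the dictionary gives a chiral algebra
$$\mathcal V=\bigoplus_{j-j'\in\mathbb Z}\big([j]\otimes\mathcal M_j\big)\otimes\big(\mathcal L_{j'}\otimes[j']\big)\tag{4}$$
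with non-degenerate two-point functions. Its $j'=0$ part is the level one $SU(2)$ current algebra, and its $j=0$ part is the algebra $\mathcal W(-1)$ of ref. [9]. It has two $SL(2)$ symmetries: $G$, generated by the currents, and $G'$, which acts on the Liouville multiplicities. We label multiplets by $(j,j')$. Both the open and the closed string will be obtained from $\mathcal V$ by eliminating the $G'$ index, so our first task is to find its BRST cohomology $H$.

We begin with an upper bound. Let $\mathsf V(h)$ be a Verma module and $\mathsf V(h)^*$ its contragredient. There are exact sequences [11]
$$\begin{aligned}&0\to\mathsf V\big((j+1)^2\big)\to\mathsf V(j^2)\to\mathcal M_j\to0,\\&0\to\mathcal L_{j'}\to\mathsf V\big(1-(j'+1)^2\big)^*\to\mathsf V(1-j'^2)^*\to0.\end{aligned}\tag{5}$$
The relative cohomology is that of the states annihilated by $b_0$ and $L_0$. For $\mathsf V(h)\otimes\mathsf V(h')^*$ it vanishes unless $h+h'=1$, when it has a single class, of ghost number 1 [12].

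Insert the four pairs of modules from eq. (5) into the long exact sequences. The relative cohomology of $\mathcal M_j\otimes\mathcal L_{j'}$ then has at most one class at each of the ghost numbers 0 and 2 if $j=j'$. It has at most one class, at ghost number 1, if $|j-j'|=1$, and it vanishes otherwise. In the absolute cohomology each class can be accompanied by at most one more, whose ghost number is higher by one.

For $j=j'=0$ the only states of weight zero are $1,\ \partial c,\ c\partial^2c$ and $c\partial c\partial^2c$, and the BRST charge $Q_B$ pairs up the middle two. Therefore,
$$H^0,\ H^3\subseteq\bigoplus_{j\geq0}(j,j),\qquad H^1,\ H^2\subseteq\bigoplus_{j\geq0}\big[(j+1,j)\oplus(j,j+1)\big]\oplus\bigoplus_{j>0}(j,j).\tag{6}$$
By the Peter–Weyl theorem, the right-hand sides are exactly the multiplets of $\mathbb C[SL(2)]\otimes\Lambda(\theta_1,\theta_2,\theta_3)$, where $G$ and $G'$ act on the group from the left and from the right.

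To show that the bound is saturated we need one explicit calculation. Let $\psi B$ be a primary field in the $(\frac12,\frac12)$ multiplet of eq. (4), with matter and Liouville weights $\frac14$ and $-\frac54$. The null vector conditions are $(L_{-1}^M)^2\psi=L^M_{-2}\psi$ and $(L^L_{-1})^2B=-L^L_{-2}B$. They give
$$Q_B(L^M_{-1}-L^L_{-1})\psi B=\big[c_1(L^M_{-2}+L^L_{-2})+3c_{-1}\big]\psi B=Q_B\,b_{-2}c_1\psi B .\tag{7}$$
Hence the four operators
$$O=(L^M_{-1}-L^L_{-1}-b_{-2}c_1)\,\psi B\tag{8}$$
are BRST invariant.

Consider the coefficient of the identity in the product of two conjugate $O$'s. For the primaries it is a non-zero multiple of $z^{-1/2}z^{5/2}$, the two factors coming from matter and Liouville. The derivatives in eq. (8) turn this into $-(\frac34+\frac52+\frac{15}4)=-7$, while the ghost currents contribute $+1$. The sum does not vanish.

The product on $H$ is graded commutative and associative [4], and the only singlet in $H^0$ is the identity. It follows that the $2\times2$ matrix of the $O$'s has a non-zero constant determinant, and we obtain a homomorphism $\mathbb C[SL(2)]\to H^0$. Its kernel is a proper ideal invariant under translations of the group, so it is zero.

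Next we use the bracket $\{u,v\}=\pm\oint\frac{dz}{2\pi i}(b_{-1}u)(z)\,v$, which on $H$ is a derivation of the product in each argument [4]. The charges of the $\theta_a$ generate $G$. They therefore act on $\mathbb C[SL(2)]$ as three invariant vector fields, which form a basis at every point. Two functions have zero bracket, so $\{f,\cdot\}$ acts on polynomials in the $\theta_a$ as contraction with $df$.

Any non-zero polyvector field can be reduced to a non-zero function by such contractions. Thus no polyvector field can be BRST trivial, and comparison with eq. (6) gives
$$H=\mathbb C[SL(2)]\otimes\Lambda(\theta_1,\theta_2,\theta_3).\tag{9}$$
The product is the wedge product, and the bracket is the Schouten bracket. In particular, the commutator of charges at ghost number one is
$$[f\theta_a,g\theta_b]=f\,(\theta_ag)\,\theta_b-g\,(\theta_bf)\,\theta_a+fg\,\epsilon_{abc}\theta_c .\tag{10}$$

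The bracket measures the failure of $b_0$ to be a derivation [4], and $b_0$ annihilates the functions and the $\theta_a$. It follows that $b_0$ is the divergence, up to sign. It annihilates the multiplets $(j,j\pm1)$, since no function has these labels. The $(j,j)$ multiplet consists of gradients, whose divergence is non-zero.

The discrete states $c\Psi_{J,m}$, now carrying a $G'$ index, lie in the multiplet $(J,J-1)$. They are not BRST trivial, because their three-point function with the conjugate state and a current does not vanish. They are thus volume preserving vector fields on $SL(2,\mathbb C)$.

We now turn to the open string, with the boundary condition of Fateev, Zamolodchikov, Zamolodchikov and Teschner [7]. Let the Liouville central charge be $13+6t+6/t$, and let $\mu_0$ and $\lambda_0$ be the bare bulk and boundary cosmological constants. As usual [8], the theory at central charge 25 is defined by taking $t\to1$ at fixed
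$$\mu=\frac{\pi\mu_0\,\Gamma(t)}{\Gamma(1-t)},\qquad\lambda=\frac{\pi\lambda_0}{\Gamma(1-t)} .\tag{11}$$
The degenerate boundary operators $B_j$ which preserve the boundary condition have integer $j$, and there is one for each $j$. They reduce to $e^{j\phi}$ in the free theory. In terms of conformal families,
$$B_1\times B_j=[B_{j+1}]+C_0(j)\,[B_j]+C_-(j)\,[B_{j-1}].\tag{12}$$
Here $C_0$ is a single boundary screening integral, and $C_-$ is a ratio of the boundary two-point functions found in ref. [7]:
$$\begin{aligned}C_0(j)&=-\lambda_0\int_{-\infty}^\infty dw\,|w|^{2jt}|1-w|^{2t}=-\lambda_0\sqrt\pi\;\frac{\Gamma(\frac12+jt)\,\Gamma(\frac12+t)\,\Gamma(-\frac12-jt-t)}{\Gamma(-jt)\,\Gamma(-t)\,\Gamma(1+jt+t)},\\[1mm]
C_-(j)&=\frac{4t^2}{\pi^2}\,(\lambda^2-\mu\cos^2\pi jt)\,\sin^2(\pi jt)\;\Gamma(1+2jt)\,\Gamma(1-t+2jt)\,\Gamma(-1-2jt)\,\Gamma(-1-t-2jt).\end{aligned}\tag{13}$$
At $t=1$ the integral has a double zero, while $\lambda_0$ has only a simple pole. In $C_-$ the double zero of $\sin^2\pi jt$ cancels the poles of the last two factors. We find
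$$C_0(j)\to0,\qquad C_-(j)\to-\frac{\lambda^2-\mu}{(2j+1)^3(2j+2)} .\tag{14}$$
Every $B_j$ is obtained from repeated products with $B_1$, so these limits determine all the other couplings. The modules $\mathcal L_j$ have the same characters at $t=1$ as at generic $t$. The conformal blocks therefore have no poles there, and associativity survives the limit.

According to the dictionary, the $B_j$ define an associative product on $A=\bigoplus_{j=0,1,2,\ldots}[j]$. By eq. (12), $A$ is generated by its spin one elements, which we again call $n_a$. They commute, because $C_0(1)=0$, and the singlet $n^2$ is a number $\rho$. Thus $A$ is a quotient of $\mathbb C[n_1,n_2,n_3]/(n^2-\rho)$. That ring already contains each integer spin exactly once, so
$$A=\mathbb C[n_1,n_2,n_3]/(n^2-\rho).\tag{15}$$
The integer spin boundary operators of matter and Liouville together make up the $G'$ invariant part of $\mathcal V\otimes A$. Their cohomology is the invariant part of $H\otimes A$. Evaluating the functions in eq. (9) at the unit element, we get
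$$H_{\rm open}=A\otimes\Lambda(\theta_1,\theta_2,\theta_3).\tag{16}$$
The ground ring is a complex two-sphere, on which the $\theta_a$ act as rotations.

For a polynomial $P(n)$ let us define $dP=(\partial P/\partial n_a)\,\theta_a\in H^1_{\rm open}$. Eq. (10) implies
$$[dP,dP']=d\{P,P'\},\qquad\{P,P'\}=\epsilon_{abc}\,n_a\,\partial_bP\,\partial_cP' .\tag{17}$$
Let $P_{J,m}$ be the harmonic polynomial of degree $J$ which equals $p_{J,m}$ on the cone (3). The coefficients of $dP_{J,m}$ are harmonic of degree $J-1$, so it has the labels $(J,J-1)$. Hence $c\Psi_{J,m}=s_J\,dP_{J,m}$, with $s_J\neq0$ and $s_1=1$.

For $m_1=J_1-1$ and $m_2=J_2$ the commutator (2) comes from the leading term of the operator product, which contains no screening integrals. It therefore remains valid. This gives $s_{J_1}s_{J_2}=s_{J_1+J_2-1}$, so that $s_J=s_2^{J-1}$. We fix the scale of $n_a$ by setting $s_2=1$, and obtain
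$$c\Psi_{J,m}=dP_{J,m}.\tag{18}$$

The radius is now determined by a three-point function. On the cohomology, the disk amplitude is the singlet part of the coefficient of $\theta_1\theta_2\theta_3$, that is, its average over the sphere. We compute $\langle\theta_0\;c\Psi_{J,J}\;c\Psi_{J,-J}\rangle/\langle\theta_0\theta_+\theta_-\rangle$ in two ways, with $J=j+1$. On the one hand, $P_{J,\pm J}=2^jn_\pm^J$, and the average of $(n_+n_-)^j$ is $(4\rho)^j\,j!^2/(2j+1)!$. On the other hand, the correlator follows from eq. (1) and the two-point coefficient $C_-(1)\cdots C_-(j)$ of $B_j$. The result is
$$(16\rho)^j\,\frac{(j+1)!^2}{(2j+1)!}=(-1)^j\,(j+1)\,\frac{(2j+2)!^2}{4}\,\prod_{i=1}^jC_-(i).\tag{19}$$
For $j=1$ we have $C_-(1)=-(\lambda^2-\mu)/108$, and so
$$\rho=\tfrac14(\lambda^2-\mu).\tag{20}$$
The ratio of eq. (19) at $j$ and at $j-1$ gives this same value for every $j$. This provides infinitely many checks of the construction against the Liouville formula (13).

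To find the structure constants, we decompose the right-hand side of eq. (17) into harmonic polynomials,
$$\{P_{J_1,m_1},P_{J_2,m_2}\}=\sum_kf_k\,(n^2)^kP_{J,m},\qquad J=J_1+J_2-1-2k,\quad m=m_1+m_2 .\tag{21}$$
To extract $f_k$, apply the $k$-th power of the Laplacian $\Delta$ and restrict to the cone. Only the $k$-th term survives, and it is multiplied by $2^kk!\prod_{i=1}^k(2J+1+2i)$.

By linearity it suffices to consider $P_i=(\xi_i\cdot n)^{J_i}$ with null vectors $\xi_i$. On the cone $\xi_i\cdot n=\frac12\ell_i^2$, where $\ell_i$ is linear in $x$ and $y$, and $\xi_1\cdot\xi_2=2\{\ell_1,\ell_2\}^2$. Write $[a]_r=a(a-1)\cdots(a-r+1)$. Since $\xi_1\times\xi_2$ is orthogonal to both $\xi_i$, we have on the cone
$$\Delta^k\{P_1,P_2\}=2^{4k+2-J_1-J_2}\,[J_1]_{k+1}[J_2]_{k+1}\,\{\ell_1,\ell_2\}^{2k+1}\,\ell_1^{2J_1-2k-1}\ell_2^{2J_2-2k-1}.\tag{22}$$
Now act with $(\partial_x\otimes\partial_y-\partial_y\otimes\partial_x)^{2k+1}$ on the restrictions of $P_1$ and $P_2$. This gives the same expression, with the numerical factor replaced by $2^{-J_1-J_2}[2J_1]_{2k+1}[2J_2]_{2k+1}$. Taking the ratio and evaluating the differential operator on monomials, we obtain
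$$f_k=\frac{2^{k-1}\sum_l(-1)^l\binom{2k+1}{l}[J_1+m_1]_{2k+1-l}\,[J_1-m_1]_l\,[J_2+m_2]_l\,[J_2-m_2]_{2k+1-l}}{k!\,\prod_{i=1}^k(2J_1+1-2i)(2J_2+1-2i)(2J+1+2i)} .\tag{23}$$
In particular, $f_0=J_2m_1-J_1m_2$.

When we apply $d$ to eq. (21), it also acts on $n^2$. This brings in the states $P_{J,m}\,d(n^2)$, whose charges we denote by $Z_{J,m}$. Thus the exact form of the algebra (2) is
$$[Q_{J_1,m_1},Q_{J_2,m_2}]=\sum_{k=0}^{\min(J_1,J_2)-1}f_k\,\big(\rho^k\,Q_{J,m}+k\rho^{k-1}Z_{J,m}\big),\tag{24}$$
with $\rho$, $J$, $m$ and $f_k$ given by eqs. (20), (21) and (23).

The $Z$'s cannot be omitted, since $Z_{J,m}-\frac{2\rho}{2J+1}Q_{J,m}$ is the independent multiplet $(J,J+1)$. They were not seen in the free theory because there they are BRST trivial in the full Fock space of $\phi$. Indeed, the free cohomology has no state of ghost number one with spin $J$ and Liouville momentum $J+1$ [3].

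On the sphere, $P\,d(n^2)=d[(n^2-\rho)P]$. By eq. (17) the $Z$'s therefore form an abelian ideal, which acts trivially on the ground ring. Modulo this ideal, eq. (24) is the Poisson algebra of functions on the sphere, taken modulo constants.

For $\rho\neq0$ the ideal can be removed altogether. Define
$$\tilde Q_{J,m}=Q_{J,m}-\frac{J-1}{2\rho}\,Z_{J,m}.\tag{25}$$
This is $d$ of the function $P_{J,m}\,(n^2/\rho)^{(1-J)/2}$, which is homogeneous of degree one. Such functions close under the Poisson bracket, so
$$[\tilde Q_{J_1,m_1},\tilde Q_{J_2,m_2}]=\sum_kf_k\left(\frac{\lambda^2-\mu}{4}\right)^{k}\tilde Q_{J_1+J_2-1-2k,\;m_1+m_2}.\tag{26}$$
This is the algebra $\mathcal T(\infty)$ [13], which proves the conjecture of ref. [1] for the redefined charges. At $\lambda^2=\mu$ the sphere degenerates to a cone, and eq. (24) reduces to eq. (2) modulo the $Z$'s.

Our next question is whether there are higher couplings. Take Witten's open string field theory built on $\mathcal V$, and integrate out at tree level everything except the cohomology. This produces $G\times G'$ covariant products $m_r$ on $H$, with $r\geq2$ arguments and ghost number $2-r$ [14]. They satisfy the $A_\infty$ relations, and $m_2$ is the product in eq. (9). The equations of motion, or vanishing $\beta$-function conditions, are $\sum_rm_r(U,\ldots,U)=0$. We will show that all the $m_r$ with $r\geq3$ can be removed by a formal field redefinition.

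The reason is the large symmetry. The charge of a dimension one primary current, whose BRST variation is a total derivative, is a derivation of Witten's product and (anti)commutes with $Q_B$. It descends to a symmetry of the products $m_r$, whose linear part is its action on $H$. Such currents include the $\Psi_{J,m}$ and $b_{-1}O=b\,\psi B$.

Let $x,y$ now denote the two $O$'s of highest $G'$ weight. The highest vector of $(J,J-1)$ is $x^{2J-2}\theta_+$, and it maps $y$ to a non-zero multiple of $x^{2J-1}$. Hence the commutators of the two kinds of charges give symmetries with linear part $\{f,\cdot\}$, for every $f\in\mathbb C[SL(2)]$.

Suppose that $m_r$ is the first non-zero product with $r\geq3$. The $A_\infty$ relations say that it is a Hochschild cocycle of $H$. Each symmetry says that the variation of $m_r$ under its linear part is a coboundary. By the graded Hochschild–Kostant–Rosenberg theorem [15], a cocycle is a coboundary precisely when its graded antisymmetrization $\pi$ vanishes, and $\pi$ is a derivation in each argument. Thus $\pi$ is invariant under all the $\{f,\cdot\}$.

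Choose local coordinates $w^i$ on $SL(2)$, and let $\vartheta_i\in H$ be the coordinate vector fields. In $\pi$, replace $\partial/\partial w^i$ by anticommuting symbols $\zeta_i$, and $\partial/\partial\vartheta_i$ by commuting symbols $u^i$. Then $\pi$ has degree $r$ in $\zeta$ and $u$, and its ghost number is $\deg_\vartheta-\deg_u=2-r$. It therefore has degree two in $\vartheta$ and $\zeta$ together. Invariance under $\{f,\cdot\}=\pm\partial_if\,\partial/\partial\vartheta_i$ reads
$$\partial_if\,\frac{\partial\pi}{\partial\vartheta_i}\pm\partial_i\partial_jf\;u^i\,\frac{\partial\pi}{\partial\zeta_j}=0 .\tag{27}$$
At any given point, the first and second derivatives of $f$ can be chosen freely. The first term shows that $\pi$ does not depend on $\vartheta$. The second gives $u^i\,\partial\pi/\partial\zeta_i=0$ for each $i$ separately, so $\pi$ does not depend on $\zeta$ either. Hence $\pi=0$.

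It follows that $m_r$ is a coboundary, and is removed by a redefinition of order $r-1$. Averaging over the compact form of $G'$ makes this redefinition covariant. It does not change the linear parts of the symmetries, so the argument can be repeated at every order.

Because the redefinition is covariant, we may tensor with $A$ and with Chan–Paton matrices, and then take the $G'$ invariant part. The ghost number one field is $U=U^a(n)\,\theta_a$, with three matrix-valued functions on the sphere. Its exact tree level equations of motion are
$$[U^a,U^b]=0 .\tag{28}$$
For $\rho\neq0$ they follow from the action
$$S=\int_{S^2}\epsilon_{abc}\,{\rm Tr}\;U^aU^bU^c .\tag{29}$$
The states $\Psi_{J,m}$ correspond to $U^a=\partial_a\Phi$, with $\Phi$ harmonic inside the sphere. By Gauss's theorem their three-point couplings are
$$\int_{S^2}\epsilon_{abc}\,\partial_aP_1\,\partial_bP_2\,\partial_cP_3=\frac{J_1+J_2+J_3}{\rho}\int_{S^2}P_1\{P_2,P_3\}.\tag{30}$$
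Up to the factor in front, this is the form of coupling proposed in ref. [1]. In this sector the equations of motion need no non-polynomial completion.

The closed string at the self-dual radius can be treated in the same way. The degenerate bulk fields span $\bigoplus_j\mathcal L_j\otimes\bar{\mathcal L}_j$, with $j=0,\frac12,1,\ldots$. The coefficient of the identity in the product of two $j=\frac12$ fields is $-\pi\mu_0\,\gamma(-1-2t)/\gamma(-t)^2$, where $\gamma(w)=\Gamma(w)/\Gamma(1-w)$ [7]. It tends to $\mu/72$. For $\mu\neq0$ the dictionary thus gives a commutative algebra generated by a $2\times2$ matrix of non-zero constant determinant. As before, this algebra must be $\mathbb C[SL(2)]$.

Consequently, the cohomology in this sector is the part of $H\otimes\bar H$ invariant under the diagonal $G'$. The ground ring is the quadric $a_1a_2-a_3a_4\propto\mu$. The left-moving currents come from $H^1\otimes\bar H^0$, where the $G'$ index is traded for the right-moving $SU(2)$ index. Their algebra is eq. (10), and those annihilated by $b_0$ are exactly the polynomial volume preserving vector fields on the quadric.

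We should state the limits of these results. We have not treated the states with $J=0,\frac12$ or with negative dressing, whose Liouville factors have no vanishing null vector. Our all-order statement concerns the open string equations of motion at tree level, as formal power series. We have not determined the loop corrections or the higher closed string couplings.

We end with some remarks on earlier work. Witten [2] proposed that the cosmological constant deforms the closed string ground ring to a smooth quadric, and this was studied perturbatively in refs. [5]. The idea of detecting cohomology classes by their action on the ground ring comes from refs. [2, 4].

The closest earlier calculation is that of Dotsenko [6]. He obtained the deformed closed string couplings among the $\Psi$'s from Coulomb integrals. He concluded that the algebra is not $\mathcal T(\nu)$, and left its Jacobi identity unchecked. There is no conflict with eq. (26), since the sphere appears only on a boundary. Eq. (24) shows that, in the algebra of degenerate fields, the $\Psi$'s do not close without the multiplets $(J,J+1)$.

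At generic central charges, Frenkel and Zeitlin [16] obtained the quantum group $SL_q(2)$ as ghost number zero cohomology, building on work of Frenkel and Styrkas. The ghost number zero part of eq. (9) is the classical counterpart of their result. Kostov [17] studied the boundary ground ring through its action on tachyons. The structure constants of the sphere algebra itself are known [13]. To our knowledge, the full cohomology (9), the exact open string algebra (20) and (24), and the all-order equations (28) are new.
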